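\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage]{hyperref}

\title{Group covers, divisible elements, and relative categoricity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Th}{\operatorname{Th}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\maketitle

\begin{abstract}
Berarducci, Peterzil and Pillay proved that the universal cover of a definable
real Lie group satisfies an $L_{\omega_1,\omega}$-sentence whose models are
determined, up to a unique isomorphism, by their field sort. We give a short
proof from cell decomposition and elementary Lie theory. A definable change of
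the multiplication turns the cover into a direct product, and the divisible
elements of this product generate the image of a section.
\end{abstract}

{\small\tableofcontents}

\section{Introduction and preliminaries}

This paper has its origin in the work of Berarducci, Peterzil and Pillay
\cite{BPP}, who looked for real analogues of Zilber's categoricity theorem for
covers of the complex multiplicative group \cite{Zi}. Let $\pi\colon G\to H$ be
the universal cover of a connected Lie group definable in the real field $M$,
with generators of the kernel $\Gamma$ named by constants. Their main result
\cite[Theorem 3.4]{BPP} provides an $L_{\omega_1,\omega}$-sentence $\sigma$,
true in $(G,\pi,M)$, such that every isomorphism between the field sorts of two
models of $\sigma$ has exactly one extension to the models. It also says that
the full $L_{\omega_1,\omega}$-theory determines $(G,\pi,M)$ up to isomorphism.

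The proof in \cite{BPP}, the only earlier one we know, has two stages. The first
is to find a section $s\colon H\to G$ with a definable cocycle. This is taken
from Hrushovski, Peterzil and Pillay \cite[Theorem 8.5]{HPP}, and rests on
identifying $G$ with the locally definable universal cover of Edmundo and
Eleftheriou \cite{EE}. The second is to define $s$ by an infinitary formula. For
this one works separately in each finite cover $G/\Lambda$ of $H$, using two more
theorems: that finite covers are definable in $M$, and that the elements of a
definably connected group are products of boundedly many $n$th powers
\cite[Lemma 8.1]{HPP}. The resulting formulas are then put together.

In Section 2 we prove the theorem (Theorem \ref{main}) without locally definable
groups, finite covers, or bounds on products of powers. For the first stage, any
section which is continuous on the cells of a decomposition of $H$ will do. For
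the second, we divide the multiplication of $G$ by the cocycle. The new group is
just $H\times\Gamma$, and $s(H)$ is the subgroup generated by its divisible
elements. The argument applies to every connected cover, and to every
$o$-minimal expansion of the real field in a countable language. Section 3 is a
complement, not needed for the theorem. It shows that our sentence has a model
over every $M'\equiv M$, so nothing has been gained by excluding non-archimedean
fields.

We keep from \cite{BPP} the plan of axiomatizing the existence of a section with
a prescribed cocycle, and the deduction of part (ii) of the theorem from part (i).
Obtaining definability from constancy on connected components is a device of
\cite[Section 2]{HPP}. The change of multiplication is the classical Baer
difference of two extensions. Splittings have been recovered from the group
structure before, by commutators in \cite[Fact 2.7]{HPP} and, for finite kernels,
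by $n$th powers in Baro and Palac\'{\i}n \cite[Section 2]{BP}. What we add is the
observation that the Baer difference can be formed definably on $G$ itself, after
which divisibility deals with the whole kernel at once.

\medskip
\noindent
We now fix the setting. Throughout, $M$ is an $o$-minimal expansion of the real
field in a countable language, and $H$ is a group $\emptyset$-definable in $M$.
As usual, $H$ carries the Lie group topology of \cite{Pi}, which is the unique
group topology given by a finite definable atlas. The atlas can be taken
$\emptyset$-definable, since it can be constructed in the elementary submodel
$\operatorname{dcl}(\emptyset)$ of $M$. We assume that $H$ is connected, and that
\[
1\longrightarrow\Gamma\longrightarrow G\stackrel{\pi}{\longrightarrow}H
\longrightarrow 1
\]
is a covering of $H$ by a connected Lie group. Thus $\Gamma$ is discrete and
central, and it is finitely generated, being a quotient of the fundamental group
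of $H$. Fix generators $c_1,\dots,c_r$.

The structure $N=(G,\pi,M)$ consists of $M$, the abstract group $G$, the map
$\pi$, and constants for $c_1,\dots,c_r$. Its language is called $L$. An extra
sort for $\Gamma=\ker\pi$ would make no difference. The case treated in
\cite{BPP} is that in which $G$ is simply connected and $M$ is the real field
with constants for the parameters of $H$.

By a \emph{cell} in $H^n$ we mean a $\emptyset$-definable subset which, in the
Lie topology, is homeomorphic to some $\R^k$ with $k\geq 0$. Section 2 uses
$o$-minimality only through the following fact.

\begin{fact}\label{cells}
Every $\emptyset$-definable subset of $H^n$ is a finite disjoint union of cells.
\end{fact}

Indeed, one cuts the set into finitely many $\emptyset$-definable pieces, each
inside a chart, and applies the usual cell decomposition theorem
\cite[Chapter 3]{vdD} to their images.

An element of a group $K$ is \emph{divisible} if it is an $n$th power in $K$ for
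every $n\geq1$. We write $D(K)$ for the set of finite products of divisible
elements. It is a subgroup, as inverses of divisible elements are divisible. The
whole proof can be seen in the case of the circle.

\begin{example}
Let $G=(\R,+)$, let $H=[0,1)$ with addition modulo $1$, and let $\pi(a)$ be the
fractional part of $a$. The cocycle of the inclusion $s\colon H\to G$ is the
carry: $h(x,y)$ is $1$ if $x+y\geq1$ in the field, and $0$ otherwise. So addition
without carry,
\[
a*b=a+b-h(\pi a,\pi b),
\]
is definable in $N$. It adds fractional parts and integer parts independently,
making $G$ a copy of $(\R/\Z)\times\Z$. The elements divisible for $*$ are those
with integer part $0$, namely the elements of $s(H)$.
\end{example}

\section{Covers}

\subsection{Cells and cocycles}

\begin{lemma}\label{cocycle}
There is a section $s\colon H\to G$ of $\pi$, with $s(1)=1$, whose cocycle
\[
h\colon H\times H\to\Gamma,\qquad h(x,y)=s(xy)^{-1}s(x)s(y),
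\]
takes finitely many values, each on a set $\emptyset$-definable in $M$.
\end{lemma}

\begin{proof}
Partition $H$ into cells $C_1,\dots,C_m$. Every covering of $\R^k$ is trivial, so
we can choose a section $s$ which is continuous on each $C_i$ and has $s(1)=1$.
Then $h$ is continuous on each of the $\emptyset$-definable sets
\[
\{(x,y)\in C_i\times C_j : xy\in C_l\},
\]
which partition $H\times H$. Partition these sets into finitely many cells in
turn. As cells are connected and $\Gamma$ is discrete, $h$ is constant on each
cell.
\end{proof}

\subsection{Untwisting the group law}

Fix $s$ and $h$ as in Lemma \ref{cocycle}, and for $a,b\in G$ put
\begin{equation}\label{star}
a*b=a\,b\,h(\pi a,\pi b)^{-1}.
\end{equation}
Each of the finitely many values of $h$ is a word in $c_1,\dots,c_r$. Hence $h$
and $*$ are first order definable in $N$ without parameters.

\begin{lemma}\label{untwist}
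$(G,*)$ is a group with identity $1$, the map $\pi\colon(G,*)\to H$ is a
homomorphism, and $D(G,*)=s(H)$.
\end{lemma}

\begin{proof}
Since $\Gamma$ is central, for $x,y\in H$ and $\gamma,\gamma'\in\Gamma$ we have
\[
(s(x)\gamma)*(s(y)\gamma')=s(x)s(y)h(x,y)^{-1}\gamma\gamma'=s(xy)\gamma\gamma'.
\]
So the bijection $(x,\gamma)\mapsto s(x)\gamma$ is an isomorphism from the direct
product $H\times\Gamma$ to $(G,*)$, under which $\pi$ corresponds to the first
projection. Now $D(H)=H$, because a connected Lie group is generated by the
elements $\exp X$, and $\exp X=\exp(X/n)^n$. Also $D(\Gamma)=\{1\}$, because
$\Gamma$ is a finitely generated abelian group. Therefore
$D(H\times\Gamma)=D(H)\times D(\Gamma)=H\times\{1\}$, which corresponds to
$s(H)$.
\end{proof}

\subsection{Relative categoricity}

\begin{theorem}[Berarducci, Peterzil and Pillay]\label{main}
\leavevmode
\begin{enumerate}
\item[(i)] $N$ satisfies an $L_{\omega_1,\omega}$-sentence $\sigma$ with the
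following property. If $N_1=(G_1,\pi_1,M_1)$ and $N_2=(G_2,\pi_2,M_2)$ are models
of $\sigma$, then every isomorphism $d\colon M_1\to M_2$ extends to a unique
isomorphism $N_1\to N_2$.
\item[(ii)] Every model of the full $L_{\omega_1,\omega}$-theory of $N$ is
isomorphic to $N$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $\sigma$ be the conjunction of:
\begin{enumerate}
\item[(a)] the first order theory $\Th(N)$;
\item[(b)] ``$\ker\pi$ is generated by $c_1,\dots,c_r$'';
\item[(c)] ``$\pi$ maps $D(G,*)$ bijectively onto $H$''.
\end{enumerate}
This is an $L_{\omega_1,\omega}$-sentence: $L$ is countable, (b) needs a
disjunction over words, and $g\in D(G,*)$ is expressed by
\[
\bigvee_{k\geq1}\exists a_1\dots a_k\Big(g=a_1*\dots*a_k\ \wedge\
\bigwedge_{i\leq k}\ \bigwedge_{n\geq1}\exists b\ \
a_i=\underbrace{b*\dots*b}_{n}\Big).
\]
It holds in $N$ by Lemma \ref{untwist}.

Let $N_1,N_2$ and $d$ be given. For $j=1,2$ let $H_j$ and $h_j$ be the
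interpretations of $H$ and $h$ in $N_j$. By (a) the constants satisfy the same
relations in $G_j$ as in $G$, so by (b) we may identify the central subgroup
$\ker\pi_j$ with $\Gamma$, respecting the constants. The fibres of $h_1$ and
$h_2$ are defined by the same formulas in $M_1$ and $M_2$, so
\begin{equation}\label{same}
h_2(dx,dy)=h_1(x,y)\qquad(x,y\in H_1).
\end{equation}
By (a) and (c), $\pi_j$ restricts to a group isomorphism $D(G_j,*)\to H_j$. Let
$s_j$ be its inverse. Then $s_j(1)=1$ and $s_j(x)*s_j(y)=s_j(xy)$, which by
\eqref{star} means
\begin{equation}\label{law}
s_j(x)s_j(y)=s_j(xy)h_j(x,y).
\end{equation}
Each element of $G_j$ is uniquely of the form $s_j(x)\gamma$ with $x\in H_j$ and
$\gamma\in\Gamma$. So we have a bijection
\[
f\colon G_1\to G_2,\qquad f(s_1(x)\gamma)=s_2(dx)\gamma .
\]
It is a homomorphism by \eqref{same} and \eqref{law}, it is the identity on
$\Gamma$, and $\pi_2f=d\pi_1$. Thus $(f,d)$ is an isomorphism $N_1\to N_2$.

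Suppose $(f',d)$ is another one. Then $f'$ respects the constants, so it is the
identity on $\Gamma$. It preserves the definable operation $*$, so it maps
$D(G_1,*)$ onto $D(G_2,*)$. Since $\pi_2f'=d\pi_1$, this forces
$f'(s_1(x))=s_2(dx)$. Hence $f'=f$.

\medskip
\noindent
(ii) For $t\in\R$ let $\theta_t(v)$ be the conjunction of the formulas $p<v<q$
over all rationals $p<t<q$. The $L_{\omega_1,\omega}$-theory of $N$ says that the
field is archimedean. It also contains the sentence
\[
\exists v_1\dots v_n\,\big(\theta_{t_1}(v_1)\wedge\dots\wedge\theta_{t_n}(v_n)
\wedge\varphi(v_1,\dots,v_n)\big)
\]
whenever $\varphi$ is first order and $M\models\varphi(t_1,\dots,t_n)$. Let
$(G',\pi',M')$ be a model of this theory. Being archimedean, the ordered field
$M'$ embeds in $\R$ by sending $v$ to the real $t$ for which $\theta_t(v)$ holds.
The displayed sentences show that this embedding is onto and is an isomorphism
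$M'\to M$. Both structures satisfy $\sigma$, so (i) applies.
\end{proof}

\section{Other real closed fields}

We check here that $\sigma$ imposes nothing on the field sort beyond $\Th(M)$.
Fix $M'\equiv M$, and let $H'$ be the interpretation of $H$ in $M'$.

\subsection{Divisible elements}

We use two more standard facts. Groups definable in $o$-minimal structures have
the descending chain condition on definable subgroups \cite{Pi}. In a connected
Lie group, every element of finite order lies in a compact connected subgroup,
hence in a torus \cite[Chapters 12 and 14]{HN}, and so is divisible.

\begin{lemma}\label{two}
Every element of $H'$ is a product of two divisible elements.
\end{lemma}

\begin{proof}
For fixed $m,n\geq1$, the statement that every $t$ with $t^m=1$ is an $n$th power
is first order and true in $H$. So the torsion elements of $H'$ are divisible.

Given $x\in H'$, let $A$ be the centre of the centralizer of $x$. It is a
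definable abelian group containing $x$. Write $A^n$ for its subgroup of $n$th
powers, and choose $m\geq1$ with $A^m$ minimal. Then $(A^m)^n=A^m$ for all
$n\geq 1$, so the elements of $A^m$ are divisible and $x^m=b^m$ for some
$b\in A^m$. As $A$ is abelian, $t=b^{-1}x$ has $t^m=1$, and $x=bt$ is as
required.
\end{proof}

The same choice of abelian subgroup is made in \cite[Lemma 2.15]{BPP}. For $M'=M$
the lemma also follows from the theorem of Moskowitz and Sacksteder that two
exponentials suffice in any connected Lie group; see \cite{Wu}.

\begin{proposition}\label{existence}
The sentence $\sigma$ has a model with field sort $M'$.
\end{proposition}

\begin{proof}
Interpreting in $M'$ the formulas for the fibres of $h$ gives a map
$h'\colon H'\times H'\to\Gamma$. Let $G'$ be the set $H'\times\Gamma$ with the
operation
\[
(x,\gamma)(y,\gamma')=(xy,\ h'(x,y)\gamma\gamma'),
\]
let $\pi'$ be the first projection, and let the constants name the elements
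$(1,c_i)$. This defines $N'=(G',\pi',M')$ without parameters in the disjoint
union of $M'$ and $(\Gamma,\cdot,c_1,\dots,c_r)$. With $M$ in place of $M'$ the
same formulas define a copy of $N$. Disjoint unions preserve elementary
equivalence, so $N'\equiv N$, which is (a). Clause (b) is clear. Finally $(G',*)$
is the direct product $H'\times\Gamma$, so $D(G',*)=H'\times\{1\}$ by Lemma
\ref{two}. This gives (c).
\end{proof}

\subsection{Final comments}

By Theorem \ref{main} and Proposition \ref{existence}, each model of $\Th(M)$ is
the field sort of exactly one model of $\sigma$, up to a unique isomorphism over
that sort. Clause (c) cannot be omitted: for the circle,
\cite[Theorem 3.12]{BPP} gives continuum many non-isomorphic models of (a) and
(b) over the real field.

The topology of $G$ is essential to Lemma \ref{cocycle}. Our argument therefore
does not bear on the conjecture of \cite{BPP} that abstract finite central
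extensions of definably connected groups are naturally interpretable. The
solvable case of that conjecture is proved in \cite{BP}.

\end{document}
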